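\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Symmetrization and the sharp minimum principle for
plurisubharmonic functions of quaternionic variables.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cp}{\operatorname{cap}}
\newcommand{\supp}{\operatorname{supp}}
\def\eps{\varepsilon}
\def\lam{\lambda}
\def\qed{ Q.E.D.}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
\maketitle
\begin{abstract}
We show that symmetrization along quaternionic lines does not increase
the quaternionic Monge-Amp\`ere capacity, and deduce the sharp
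isocapacitary inequality. This gives the sharp quantitative form of
Alesker's minimum principle, the exact integrability condition for the
Dirichlet problem, and the critical Sobolev inequality with the best
constant.
\end{abstract}
\setcounter{section}{-1}
\section{Introduction.}
The aim of this paper is to show that the quaternionic Monge-Amp\`ere
operator satisfies sharp symmetrization inequalities, and that they
determine the exact quantitative form of its minimum principle.

Let us fix the notation. A real valued function on an open subset of
$\HH^n$ is called plurisubharmonic (psh) if it is upper semi-continuous
and subharmonic on every right quaternionic line. Put
$$\partial^2u=\Big(\frac{\partial^2u}{\partial\bar q_i\partial q_j}\Big),
\qquad M(u)=8^{-n}\det(\partial^2u)\,dq,$$
where $\det$ is the Moore determinant. Thus $M(|q|^2)$ is the Lebesgue
measure $dq$. We write $|X|$ for the volume of a set $X$, $B_r$ for the
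open ball of radius $r$ centered at $0$, and
$\omega=|B_1|=\pi^{2n}/(2n)!$. An {\itshape ellipsoid} is the image of a
ball under an invertible quaternionic affine map.

Alesker \cite{A1} defined the measure $M(u)$ for all continuous psh
functions and proved the following minimum principle.

{\bf Theorem} (\cite{A1}, Theorem 2.2.1). {\itshape Suppose that
$\Omega\subset\HH^n$ is open and bounded, that $u,v\in C(\bar\Omega)$ are
psh in $\Omega$, and that $M(u)\leq M(v)$. Then $u-v$ attains its minimum
on $\partial\Omega$.}

We find by how much the conclusion can fail when $M(u)$ exceeds $M(v)$ by
a density $f\geq0$. Denote by
$f^*(t)=\inf\{s\geq0:|\{f>s\}|\leq t\}$ the decreasing rearrangement, and
put
\begin{equation}\label{Phi}
F(\tau)=\int_0^\tau f^*,\qquad
\Phi_{f,T}(t)=\frac{1}{2n\,\omega^{1/2n}}\int_t^T
\Big(\frac{F(\tau)}{\sqrt\tau}\Big)^{1/n}\frac{d\tau}{\tau}.
\end{equation}
The set $\Omega$ enters through its Monge-Amp\`ere capacity
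$\cp(\Omega)$. It is defined in Subsection \ref{s-cap} as an infimum of
energies, and $\cp(B_r)=\omega r^{2n}$. Our main result is as follows.

{\bf Theorem \ref{main}.} {\itshape Let $\Omega\subset\HH^n$ be open and
bounded, and let $T=\cp(\Omega)^2/\omega$. Let $u,v\in C(\bar\Omega)$ be
psh in $\Omega$ and satisfy
$$M(u)\leq M(v)+f\,dq,\qquad 0\leq f\in L^1(\Omega).$$
Then
$$\min_{\bar\Omega}(u-v)\geq\min_{\partial\Omega}(u-v)-\Phi_{f,T}(0).$$
Moreover, if $u\geq v$ on $\partial\Omega$, then
$((v-u)_+)^*(t)\leq\Phi_{f,T}(t)$ for $0\leq t\leq T$. On an ellipsoid
these bounds are best possible for every prescribed $f^*$.}

{\bf Remarks.} (a) The case $f=0$ is Alesker's theorem.

(b) The number $T$ is the volume of the ball which has the same capacity
as $\Omega$. It may be replaced by the volume of any ellipsoid containing
$\Omega$, or by $\infty$.

(c) For $n=1$ the comparison theorem of Talenti \cite{Ta} gives the last
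inequality with $T=|\Omega|$. For every $n\geq2$ that statement is false
(Example \ref{polydisc}).

Next let us discuss the Dirichlet problem $M(u)=f\,dq$,
$u|_{\partial\Omega}=\phi$, for continuous psh functions in a strictly
pseudoconvex domain. It was solved by Alesker \cite{A2} for continuous
$f$, by Wan \cite{W1} for $f\in L^p$ with $p\geq4$, and by Sroka \cite{S}
for $f\in L^p$ with $p>2$. Sroka's range of $p$ is optimal, and to our
knowledge his is the strongest earlier result in terms of the
integrability of $f$. We determine the exact condition.

{\bf Theorem \ref{dirichlet}.} {\itshape Let $\Omega$ be a bounded
strictly pseudoconvex domain and $0\leq f\in L^1(\Omega)$. If
\begin{equation}\label{lorentz}
\int_0^1\Big(\frac{F(\tau)}{\sqrt\tau}\Big)^{1/n}\frac{d\tau}{\tau}<\infty,
\end{equation}
then the Dirichlet problem has a unique solution for every
$\phi\in C(\partial\Omega)$. If \eqref{lorentz} fails, then for some
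rearrangement of $f$ it has no solution, whatever $\phi$ is.}

Condition \eqref{lorentz} defines the Lorentz space $L^{2,1/n}$, which
strictly contains $\bigcup_{p>2}L^p$.

Both theorems rest on a geometric inequality. Sroka \cite{S} bounded the
volume of a set by the $p$-th power of its relative capacity for every
$p<2$, by a comparison with the complex Monge-Amp\`ere equation. We reach
the exponent $2$, with the best constant and the extremal sets.

{\bf Theorem \ref{iso}.} {\itshape Every compact set $K\subset\HH^n$
satisfies
$$\cp(K)^2\geq\omega|K|.$$
Equality holds for ellipsoids. If it holds and $|K|>0$, then $K$ is the
union of an ellipsoid and a set of measure zero.}

Another consequence is the Sobolev inequality with the critical exponent.

{\bf Theorem \ref{sobolev}.} {\itshape Let $\Omega$ be open and bounded,
and let $u\in C(\bar\Omega)$ be psh in $\Omega$ and vanish on
$\partial\Omega$. Then
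$$\int_\Omega|u|^{2n+2}dq\leq\frac{2n+1}{\omega}
\Big(\int_\Omega(-u)M(u)\Big)^2.$$
The constant is best possible.}

The main difficulty is that the rearrangement of a psh function need not
be psh. We therefore symmetrize sets, one quaternionic direction at a
time, and prove that the capacity does not increase (Theorem
\ref{steiner}). The proof follows the energy along a one-parameter family
of obstacle problems, and reduces its variation to Newtonian potential
theory on quaternionic lines.

The closest work we know concerns the complex Monge-Amp\`ere operator.
Berman and Berndtsson \cite{BB} proved a symmetrization inequality for
$S^1$-invariant functions in the ball, and showed that it fails in general
balanced domains. Recently Chen and Ma \cite{CM} and Deng, Wang, Wang and
Zhou \cite{DWWZ} obtained the sharp Moser-Trudinger inequality in the ball
without symmetry assumptions, by classifying the solutions of a mean field
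equation. The paper \cite{DWWZ} also contains a volume-capacity inequality
with the optimal coefficient in the exponent. It uses a comparison of the
capacities of sublevel sets, which plays the same role as our Proposition
\ref{levels}.

Several ideas are borrowed. Estimating solutions through the capacities of
sublevel sets is Ko\l odziej's method \cite{K}. The formula for the
variation of the energy of an envelope is due to Berman and Boucksom
\cite{BBo}; see \cite{W2} for the quaternionic variational theory. The
family of obstacles in Subsection \ref{s-sym} was suggested by Witt
Nystr\"om's Chebyshev transform \cite{WN}. The passage from repeated
symmetrizations to a ball is a version of Blaschke's classical argument.

Section 1 treats capacity and symmetrization, and Section 2 the minimum
principle and its consequences. In the appendix we characterize ellipsoids
by their line sections, adapting the argument of Arocha, Bracho and
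Montejano \cite{ABM} from the complex case. It is needed only for the
equality case of Theorem \ref{iso}.

\section{Capacity and symmetrization.}
In this section we define the capacity, study its behavior under
symmetrization, and prove the isocapacitary inequality.

\subsection{Main notions.}
We will use the following known results.

(A) For a continuous psh function $u$ the measure $M(u)$ is non-negative,
and it depends weakly continuously on $u$ under locally uniform
convergence (\cite{A1}, Theorems 2.1.10 and 2.1.11). By polarization one
gets mixed measures $M(u_1,\dots,u_n)$ with the same properties; their
positivity follows from \cite{A1}, Theorem 1.1.15. In particular
$M(u+v)\geq M(u)+M(v)$.

(B) For smooth real functions, one of which has compact support, the
integral $L(f_0,\dots,f_n)=\int f_0M(f_1,\dots,f_n)$ is symmetric in all
its arguments. This is Lemma 2.1.7 of \cite{A1}, applied after multiplying
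the other functions by a cut-off.

(C) Alesker's minimum principle, stated in the introduction.

(D) Let $\Omega$ be a bounded strictly pseudoconvex domain,
$0\leq f\in C(\bar\Omega)$ and $\phi\in C(\partial\Omega)$. Then there is a
psh function $u\in C(\bar\Omega)$ with $M(u)=f\,dq$ and
$u|_{\partial\Omega}=\phi$ (\cite{A2}).

We will also use the usual gluing rule, which follows from the subharmonic
case. If $u$ is psh, $v$ is psh on a smaller open set $V$, and
$\limsup v\leq u$ at the boundary points of $V$, then replacing $u$ by
$\max(u,v)$ on $V$ gives a psh function. The symbol $u[j]$ means that the
argument $u$ is repeated $j$ times.

The next lemma is standard (see \cite{WZ}). For continuous functions the
proof is short.

\begin{lemma}\label{basic}
Let $u,v$ be continuous psh functions on an open set $U$.

(i) If $u=v$ outside a compact set $C\subset U$, then $M(u)(C)=M(v)(C)$.

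(ii) If $u\leq v$, then $M(u)\leq M(v)$ on the set $\{u=v\}$.

(iii) If $U$ is bounded, $u,v\in C(\bar U)$ and $u\geq v$ on $\partial U$,
then $M(v)(V)\leq M(u)(V)$ for $V=\{u<v\}$.
\end{lemma}

{\bf Proof.} (i) Take $\chi\in C_0^\infty(U)$ equal to $1$ near $C$. For
smooth functions (B) gives
$$\int\chi\,(M(u)-M(v))=\sum_{j=0}^{n-1}\int(u-v)M(\chi,u[j],v[n-1-j])=0.$$
The general case follows by convolution and (A).

(ii) The functions $v_\eps=\max(u+\eps,v)$ tend to $v$ uniformly, and they
equal $u+\eps$ near $\{u=v\}$. Hence for compact $C\subset\{u=v\}$ we have
$M(u)(C)=\lim M(v_\eps)(C)\leq M(v)(C)$.

(iii) On $V$ the same functions tend to $v$ uniformly, and they equal
$u+\eps$ outside a compact subset of $V$. By (i),
$M(v)(V)\leq\liminf M(v_\eps)(V)=M(u)(V)$. \qed

\begin{example}\label{radial}
Let $u=\chi(s)$, where $s=|q|^2$ and $\chi$ is smooth. Then
$\frac18\partial^2u=\chi'\,Id+\frac12\chi''qq^*$. Its eigenvalues are
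$\chi'$, with multiplicity $n-1$, and $\chi'+s\chi''/2$. It follows that
$M(u)(B_r)=\omega(s^2\chi'(s))^n$ at $s=r^2$.

Let us pass to the variable $z=|q|^{-2}$. By approximation, for every
bounded concave non-decreasing $\varphi$ the function
$u=-\varphi(|q|^{-2})$ is psh, and
\begin{equation}\label{radmass}
M(u)(B_r)=\omega\,\varphi'(r^{-2})^n.
\end{equation}
Here $\varphi'$ is the right derivative. The measure $M(u)$ is invariant
under $Sp(n)$, so \eqref{radmass} determines it.
\end{example}

\subsection{Envelopes and energy.}
Fix a convex Lipschitz function $\Lambda$ on $\HH^n$. Let $\cP_\Lambda$ be
the class of continuous psh functions on $\HH^n$ which equal $\Lambda$
outside a compact set. For $u\in\cP_\Lambda$ put
$$E(u)=\sum_{j=0}^n\int(\Lambda-u)M(u[j],\Lambda[n-j]).$$

\begin{lemma}\label{convex}
For $u,v\in\cP_\Lambda$ one has $E(v)-E(u)\geq(n+1)\int(u-v)M(u)$.
\end{lemma}

{\bf Proof.} By convolution and (A) we may assume that $u,v,\Lambda$ are
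smooth. Let $\chi$ be a cut-off equal to $1$ on a large ball. By (B),
$E(u)=L((\chi\Lambda)[n+1])-L((\chi u)[n+1])$, and similarly for $v$.
Therefore, with $h=u-v$,
$$E(v)-E(u)=\sum_{j=0}^nI_j,\qquad I_j=\int h\,M(v[j],u[n-j]).$$
The matrix $\partial^2(h^2)-2h\,\partial^2h$ equals $2\xi\xi^*$, where
$\xi_i=\partial h/\partial\bar q_i$. So it is non-negative definite, and
\begin{align*}
I_j-I_{j+1}&=\int h\,M(h,v[j],u[n-1-j])\\
&\leq\frac12\int M(h^2,v[j],u[n-1-j])=0.
\end{align*}
The last equality is (B) with $f_0=1$. Thus $I_j\geq I_0$ for all $j$.
\qed

\begin{definition}
An {\itshape obstacle} is a continuous function $\Psi$ on $\HH^n$ such
that $\underline u\leq\Psi\leq\Lambda$ for some
$\underline u\in\cP_\Lambda$. Its {\itshape envelope} $P\Psi$ is the
supremum of its psh minorants.
\end{definition}

\begin{lemma}\label{variation}
(i) The envelope $P\Psi$ belongs to $\cP_\Lambda$, and $M(P\Psi)$ is
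carried by the set $\{P\Psi=\Psi\}$.

(ii) Put $\cE(\Psi)=E(P\Psi)$. For any two obstacles
$$\cE(\Psi')-\cE(\Psi)\geq(n+1)\int(\Psi-\Psi')M(P\Psi).$$
In particular $\Psi'\leq\Psi$ implies $\cE(\Psi')\geq\cE(\Psi)$.

(iii) Let $\Psi_t$ be obstacles with a common minorant in $\cP_\Lambda$.
Assume that $|\Psi_t-\Psi_s|\leq C|t-s|$ and that the one-sided
derivatives $\partial_t^\pm\Psi_t$ exist at every point. Then
$\cE(\Psi_t)$ is Lipschitz in $t$, and for almost all $t$
$$-\int\partial_t^+\Psi_t\,M(P\Psi_t)\leq\frac1{n+1}\frac d{dt}\cE(\Psi_t)
\leq-\int\partial_t^-\Psi_t\,M(P\Psi_t).$$
\end{lemma}

{\bf Proof.} (i) The function $\Psi$ is uniformly continuous. Translating
its minorants we see that $P\Psi$ has the same modulus of continuity.
Being a continuous supremum of psh functions, it is psh. It lies between
$\underline u$ and $\Lambda$.

A point of $\{P\Psi<\Psi\}$ is the center of a ball $B$ with
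$\max_{\bar B}P\Psi<\min_{\bar B}\Psi$. By (D) there is a psh function $h$
on $B$ with $M(h)=0$ and $h=P\Psi$ on $\partial B$. By (C) and the maximum
principle, $P\Psi\leq h<\Psi$ on $B$. Gluing $h$ to $P\Psi$ gives a psh
minorant of $\Psi$. Hence $P\Psi=h$ on $B$.

(ii) This follows from Lemma \ref{convex}, since
$P\Psi-P\Psi'\geq\Psi-\Psi'$ on the set $\{P\Psi=\Psi\}$.

(iii) All $\Psi_t$ and $P\Psi_t$ equal $\Lambda$ outside one compact set.
By Lemma \ref{basic}(i) its $M(P\Psi_t)$-measure does not depend on $t$.
So (ii) gives the Lipschitz bound. Now apply (ii) with $\Psi=\Psi_t$ and
$\Psi'=\Psi_{t\pm\delta}$, divide by $\delta$, and use dominated
convergence. \qed

Now let $G$ be a bounded convex open set. Let $\psi\leq0$ be a continuous
function with compact support in $G$, extended by zero. Denote by
$P_G\psi$ the supremum of the psh minorants of $\psi$ in $G$.

\begin{lemma}\label{relative}
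The function $P_G\psi$ is psh, continuous up to $\partial G$, and zero on
$\partial G$. The measure $M(P_G\psi)$ is carried by $\{P_G\psi=\psi\}$.
The number
$$\cE_G(\psi):=\int_G(-\psi)M(P_G\psi)$$
has the following properties.

(i) Assume that $\Lambda=0$ on $G$, and that $\psi+\Lambda$ has a minorant
in $\cP_\Lambda$ which equals $\Lambda$ outside $G$. Then
$P(\psi+\Lambda)=P_G\psi$ in $G$, and $\cE(\psi+\Lambda)=\cE_G(\psi)$.

(ii) $\cE_G(\psi)$ does not increase when $\psi$ increases or when $G$ is
enlarged. Also $\cE_G(\lam\psi)=\lam^{n+1}\cE_G(\psi)$ for $\lam>0$.
\end{lemma}

{\bf Proof.} Under the assumptions of (i), the function
$u=P(\psi+\Lambda)$ equals $\Lambda$ outside $G$ and vanishes on
$\partial G$. Any psh minorant of $\psi$ in $G$ can be glued to $u$, so
$u=P_G\psi$ in $G$. Since $\Lambda=0$ in $G$, we get
$E(u)=\int_G(-u)M(u)=\cE_G(\psi)$.

A function $\Lambda$ as in (i) always exists. Take $\max(\varrho,0)$,
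where $\varrho$ is a large multiple of a convex Lipschitz defining
function of $G$; then $\varrho$ is the required minorant. So the first
assertions, and the monotonicity in $\psi$, follow from Lemma
\ref{variation}. The homogeneity is clear.

If $G\subset G'$, then $P_{G'}\psi\leq P_G\psi\leq\psi$ in $G$. The
measure $M(P_{G'}\psi)$ is carried there by the set on which all three
functions agree. Lemma \ref{basic}(ii) gives
$M(P_{G'}\psi)\leq M(P_G\psi)$ in $G$. \qed

\subsection{Capacity.}\label{s-cap}

\begin{definition}
The {\itshape capacity} of a compact set $K\subset\HH^n$ is
$$\cp(K)=\inf\cE_G(\psi),$$
where $G$ runs over bounded convex open sets, and $\psi\leq0$ over
continuous functions with compact support in $G$ such that $\psi\leq-1$ on
$K$. The capacity of an open set is the supremum of the capacities of its
compact subsets.
\end{definition}

By Lemma \ref{relative}(ii) we may require that $-1\leq\psi\leq0$, and
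that $G$ is as large as we wish.

\begin{lemma}\label{capprop}
(i) For compact $K$ one has $\cp(K)=\lim_{\eps\to0}\cp(K+B_\eps)$.

(ii) An invertible quaternionic affine map $q\mapsto Aq+b$ multiplies
capacities by $\det(A^*A)$ and volumes by $\det(A^*A)^2$.

(iii) $\cp(\bar B_r)=\cp(B_r)=\omega r^{2n}$.
\end{lemma}

{\bf Proof.} (i) If $\psi\leq-1$ on $K$ and $0<\lam<1$, then
$\psi/\lam\leq-1$ near $K$.

(ii) The real Jacobian of $A$ is $\det(A^*A)^2$. One has
$\partial^2(u\circ A)=A^*((\partial^2u)\circ A)A$, and
$\det(A^*HA)=\det(A^*A)\det H$ for hyperhermitian $H$ (\cite{A1},
Subsection 2.1 and Theorem 1.1.9). The claim follows by a change of
variables.

(iii) Let $G=B_R$ with $R>r$, and put
$$u=-\min\Big(1,\frac{|q|^{-2}-R^{-2}}{r^{-2}-R^{-2}}\Big).$$
Suppose that $\psi\geq u$ and $\psi=-1$ on $\bar B_r$. On each line
through $0$ the function $u$ is harmonic for $r<|q|<R$, so $P_G\psi=u$ by
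the maximum principle. By \eqref{radmass},
$\cE_G(\psi)=\omega(r^{-2}-R^{-2})^{-n}$. Any other competitor $\psi$ may
be replaced by $\max(\psi,u)$. Now let $R\to\infty$. \qed

We will also need the Newtonian capacity in $\HH=\RR^4$. For a compact set
$Y\subset\HH$ put
$$c(Y)=\sup\Big\{\nu(Y):\ \nu\geq0,\ \supp\nu\subset Y,\
\int|y-\zeta|^{-2}d\nu(\zeta)\leq1\text{ for all }y\Big\}.$$
For open sets take the supremum over compact subsets. A ball of radius $r$
has $c=r^2$. The classical isocapacitary inequality \cite{PS} reads
\begin{equation}\label{classical}
|Y|\leq\frac{\pi^2}{2}\,c(Y)^2.
\end{equation}
If equality holds for a compact set of positive measure, then this set
differs from a ball by a null set (see \cite{FMP}).

\subsection{Symmetrization along quaternionic lines.}\label{s-sym}
Write $q=(x,y)$ with $x\in\HH^{n-1}$ and $y\in\HH$. For $X\subset\HH^n$
put $X_x=\{y:(x,y)\in X\}$. When $n=1$ the variable $x$ is absent, and the
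functions below which involve $|x|$ are to be omitted.

For a bounded open set $O\subset\HH^n$ define
$$O^\#=\{(x,y):|y|^2<c(O_x)\}.$$
Thus each section is replaced by the centered ball of the same Newtonian
capacity.

\begin{theorem}\label{steiner}
The set $O^\#$ is open, and $\cp(O^\#)\leq\cp(O)$.
\end{theorem}

Let us first describe the idea. We take test functions for the two sets
and impose on both the same additional constraint, depending only on $x$
inside a large cylinder. At first the constraint is so strong that it
hides the symmetric test function, and then it is gradually removed. The
difference of the two energies is controlled by the Monge-Amp\`ere
measures on the boundary of the cylinder. There they can be compared line
by line.

{\bf Proof.} {\itshape Step 1. Reduction.} If $(x_0,y_0)\in O^\#$, there
are a compact set $Y$ with $c(Y)>|y_0|^2$ and a closed ball $V$ centered
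at $x_0$ such that $V\times Y\subset O$. Hence $O^\#$ is open.

Let $Q\subset O^\#$ be compact and non-empty. Using finitely many such
products we find a compact set $K\subset O$, a number $0<\theta<1$, and a
continuous compactly supported function $a\geq0$ on $\HH^{n-1}$ such that
\begin{equation}\label{a}
a(x)\leq\theta\,c(K_x)\ \text{ for all }x,\qquad
Q\subset\{|y|^2<a(x)\}.
\end{equation}
Fix $0<\lam<1$ and two continuous compactly supported functions
$\psi,\psi^\#$ with
\begin{gather*}
-1\leq\psi\leq0,\qquad\psi=-1\text{ on }K,\\
-\lam\leq\psi^\#\leq0,\qquad\psi^\#=-\lam\text{ on }Q,\qquad
\supp\psi^\#\subset\{|y|^2<a(x)\}.
\end{gather*}
Let $G=\{|x|<R,\ |y|<R\}$. We will prove that for all large $R$
\begin{equation}\label{goal}
\cE_G(\psi^\#)\leq\cE_G(\psi).
\end{equation}
Since $\psi$ is arbitrary, this gives
$\lam^{n+1}\cp(Q)\leq\cp(K)\leq\cp(O)$, and the theorem follows.

Put $\gamma(y)=|y|^{-2}-R^{-2}$. Let $\Gamma(y,\zeta)$ be the Green
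function of the ball $\{|y|<R\}\subset\HH$, normalized by
$\Gamma(y,0)=\gamma(y)$. Choose $R$ so large that the supports of
$\psi,\psi^\#,a$ lie in the region $|x|,|y|\leq R/4$, and
\begin{gather}
\gamma(y)\geq1/a(x)\quad\text{on }\supp\psi^\#,\label{R1}\\
\Gamma(y,\zeta)\geq\sqrt\theta\,\gamma(y)\quad
\text{for }R/2\leq|y|<R,\ \zeta\in\textstyle\bigcup_xK_x.\label{R2}
\end{gather}
The first condition can be met by the compactness of $\supp\psi^\#$. The
second follows from Harnack's inequality, applied to the positive harmonic
function $\Gamma(y,\cdot)$ in the ball $|\zeta|<R/2$.

{\itshape Step 2. Two families of obstacles.} For $t_0\leq t\leq t_1$ put
$$g_t(x)=\min\Big(0,\frac t{a(x)}-1\Big),$$
with $g_t=0$ where $a=0$. Here $t_1=\max a$, so that $g_{t_1}=0$. The
number $t_0>0$ is so small that $g_{t_0}\leq-\lam$ on $\supp\psi^\#$. The
function $g_t$ is continuous in $x$ and takes values in $[-1,0]$. As a
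function of $t$ it is non-decreasing, concave and uniformly Lipschitz.

Let $0\leq\eta(y)\leq1$ be continuous, equal to $1$ for $|y|\leq R$ and to
$0$ for $|y|\geq3R/2$. Choose $\kappa\geq2/R$ such that
$\kappa(|y|-R)\geq-t_1\gamma(y)$ for $|y|\geq R$. Let
$\Lambda=\Lambda_1(x)+\Lambda_2(y)$, where
$$\Lambda_1=\kappa(|x|-R)_+,\qquad
\Lambda_2=\kappa(|y|-R)_++\kappa(|y|-2R)_+.$$
Define
$$\Psi_t=\min(\psi,\eta g_t)+\Lambda,\qquad
\Psi_t^\#=\min(\psi^\#,\eta g_t)+\Lambda.$$
The convex function
$$\max\{\kappa(|x|-R)+\Lambda_2,\ \Lambda_1+\kappa(|y|-R)+\kappa(|y|-2R)\}$$
belongs to $\cP_\Lambda$ and does not exceed $\Lambda$. It is at most
$\Lambda-1$ where $|x|\leq R/2$ and $|y|\leq3R/2$. Hence it is a common
minorant of all $\Psi_t$ and $\Psi^\#_t$, and Lemma \ref{variation}(iii)
applies to both families.

Replacing its last term by $\kappa(|y|-2R)_+$ we obtain a minorant of
$\psi+\Lambda$ and $\psi^\#+\Lambda$ which equals $\Lambda$ outside $G$.
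By Lemma \ref{relative}(i),
$$\cE(\Psi_{t_1})=\cE_G(\psi),\qquad\cE(\Psi^\#_{t_1})=\cE_G(\psi^\#).$$
On the other hand $\Psi^\#_{t_0}=\eta g_{t_0}+\Lambda\geq\Psi_{t_0}$, so
$\cE(\Psi^\#_{t_0})\leq\cE(\Psi_{t_0})$. Thus \eqref{goal} will follow if
$\frac d{dt}\cE(\Psi^\#_t)\leq\frac d{dt}\cE(\Psi_t)$ for almost all $t$.

Fix $t\in(t_0,t_1)$, and put $W=P\Psi_t$, $W^\#=P\Psi_t^\#$. By concavity
$\partial_t^-\Psi_t^\#\geq\partial_t^+\Psi_t^\#\geq0$. In view of Lemma
\ref{variation}(iii) it suffices to show that
\begin{equation}\label{flux}
\int\partial_t^+\Psi_t\;M(W)\leq\int\partial_t^+\Psi^\#_t\;M(W^\#).
\end{equation}

{\itshape Step 3. Bounds on the envelopes.} Let $\rho(x)$ be the largest
psh minorant of $g_t+\Lambda_1$ on $\HH^{n-1}$. It is continuous by Lemma
\ref{variation}(i), and $\rho\geq-1$. Restricting to the subspaces
$y=const$ we get
\begin{equation}\label{upper}
W\leq\rho,\quad W^\#\leq\rho\qquad\text{for }|y|\leq R.
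\end{equation}
The psh function $\rho(x)+\kappa(|y|-R)$ is a minorant of both obstacles.
Therefore $W=W^\#=\rho$ for $|y|=R$.

The function equal to $W$ for $|y|\leq R$ and to $\max(W,W^\#)$ for
$|y|\geq R$ is psh by the gluing rule. It is a minorant of $\Psi_t$,
because $\Psi_t=\Psi_t^\#$ for $|y|\geq R$. The same holds with the roles
exchanged. Hence
\begin{equation}\label{outside}
W=W^\#\qquad\text{for }|y|\geq R.
\end{equation}

Next, the psh function $\max(\rho(x)-t\gamma(y),-1)$ is a minorant of
$\Psi^\#_t$. Indeed $-t\gamma\leq\Lambda_2$, so
$\rho-t\gamma\leq\eta g_t+\Lambda$ everywhere. On $\supp\psi^\#$ we have
$\rho-t\gamma\leq t/a-1-t\gamma\leq-1$ by \eqref{R1}. Thus
\begin{equation}\label{lower}
W^\#\geq\rho-t\gamma.
\end{equation}

Finally fix $x$ with $|x|<R$. Let $\nu$ be a measure admissible in the
definition of $c(K_x)$. The function
$$y\mapsto W(x,y)-\rho(x)+(1+\rho(x))\int\Gamma(y,\zeta)\,d\nu(\zeta)$$
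is subharmonic on $\{|y|<R\}\setminus K_x$, and it tends to $0$ as
$|y|\to R$. Its upper limits at the points of $K_x$ are non-positive,
since $W(x,\cdot)\leq-1$ on $K_x$ and $\int\Gamma\,d\nu\leq1$. So the
function is non-positive. Using \eqref{R2} and \eqref{a} we obtain
\begin{equation}\label{fibre}
W\leq\rho-\theta^{-1/2}(1+\rho)\,a\,\gamma\qquad
\text{for }|x|<R,\ R/2\leq|y|\leq R.
\end{equation}

{\itshape Step 4. Proof of \eqref{flux}.} The measure $M(W)$ is carried by
$\{W=\Psi_t\}$. So on the left hand side of \eqref{flux} only the set
$$Z=\{W=\Psi_t,\ \partial_t^+\Psi_t>0\}$$
matters. We split it into three parts.

At a point of $Z$ with $|y|<R$ we have $g_t<\psi$, and so
$W=g_t+\Lambda_1\geq\rho$. By \eqref{upper}, $W=\rho$ there. Since $\rho$
does not depend on $y$, its Monge-Amp\`ere measure on $\HH^n$ vanishes. By
Lemma \ref{basic}(ii) this part of $Z$ has $M(W)$-measure zero.

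For $|y|>R$ we have $M(W)=M(W^\#)$ by \eqref{outside}.

Now let $(x_0,y_0)\in Z$ and $|y_0|=R$. Then $g_t(x_0)<0$, hence
$|x_0|\leq R/4$. Moreover $\rho(x_0)=W(x_0,y_0)=g_t(x_0)$, that is,
$$(1+\rho(x_0))\,a(x_0)=t.$$
Since $\theta<1$, we have $\theta^{-1/2}(1+\rho)a>t$ near $x_0$. By
\eqref{fibre} and \eqref{lower}, $W\leq W^\#$ at all points near
$(x_0,y_0)$ with $|y|\leq R$. Together with \eqref{outside} this shows
that $W\leq W^\#$ in a full neighborhood of $(x_0,y_0)$, with equality for
$|y|=R$. By Lemma \ref{basic}(ii), $M(W)\leq M(W^\#)$ on $Z\cap\{|y|=R\}$.

Since $\partial_t^+\Psi_t=\partial_t^+\Psi_t^\#$ for $|y|\geq R$, and
$\partial_t^+\Psi_t^\#\geq0$ everywhere, \eqref{flux} follows. \qed

\subsection{The isocapacitary inequality.}

\begin{theorem}\label{iso}
Every compact set $K\subset\HH^n$ satisfies $\cp(K)^2\geq\omega|K|$.
Equality holds for ellipsoids. If it holds and $|K|>0$, then $K$ is the
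union of an ellipsoid and a set of measure zero.
\end{theorem}

{\bf Proof.} Let $\ell$ be a quaternionic line through $0$, and let $X$ be
a compact set. Replace each non-empty section $X\cap(x+\ell)$,
$x\in\ell^\perp$, by the closed ball in $x+\ell$ with center $x$ and the
same $4$-dimensional volume. The resulting set $S_\ell X$ is compact and
has the same volume as $X$. We claim that
\begin{equation}\label{schwarz}
\cp(S_\ell X+B_\eps)\leq\cp(X+B_\eps).
\end{equation}
By the $Sp(n)$-invariance we may assume that $\ell$ is the $y$-axis. Put
$O=X+B_\eps$. Let $(x,y)$ be at distance less than $\eps$ from a point
$(x_0,y_0)\in S_\ell X$, and let $\delta=(\eps^2-|x-x_0|^2)^{1/2}$. Then
$O_x$ contains the $\delta$-neighborhood of $X_{x_0}$. By the
Brunn-Minkowski inequality, the volume of $O_x$ is at least that of a ball
of radius $|y_0|+\delta>|y|$. By \eqref{classical}, $c(O_x)>|y|^2$. Thus
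$S_\ell X+B_\eps\subset O^\#$, and \eqref{schwarz} follows from Theorem
\ref{steiner}.

Assume that $|K|>0$. Fix $\eps>0$ and a closed ball centered at $0$ which
contains $K$. Let $\mathcal C$ be the family of compact subsets $X$ of
this ball such that
$$|X|\geq|K|,\qquad\cp(X+B_\eps)\leq\cp(K+B_\eps).$$
By \eqref{schwarz} it is invariant under all $S_\ell$. It is also closed
in the Hausdorff metric. Indeed, if $X_j\to X$, then
$|X|\geq\limsup|X_j|$, and any compact subset of $X+B_\eps$ lies in
$X_j+B_\eps$ for large $j$. Choose $X\in\mathcal C$ for which
$r=\max_X|q|$ is minimal. Let us show that $X=\bar B_r$.

Observe that if a compact subset of $\bar B_r$ omits a point
$p\in\bar B_r$, then its image under $S_\ell$ omits all of
$\partial B_r\cap(p+\ell)$. In particular, an omitted point of the sphere
remains omitted after every symmetrization.

Suppose that $X\ne\bar B_r$. After one symmetrization we may assume that
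$X$ omits a non-empty open subset $N$ of $\partial B_r$. Given
$p'\in\partial B_r$, choose $p\in N\setminus\{p'\}$, and let $\ell$ be
parallel to the quaternionic line through $p$ and $p'$. This line is
transversal to the sphere, so $N+\ell$ contains a neighborhood of $p'$ in
$\partial B_r$. Finitely many sets $N+\ell_i$ therefore cover the sphere.
Applying the corresponding symmetrizations one after another, we get a
member of $\mathcal C$ contained in $B_r$. This contradicts the choice
of $r$.

Hence $\cp(K+B_\eps)^2\geq\cp(\bar B_r)^2=\omega|B_r|\geq\omega|K|$.
Letting $\eps\to0$ proves the inequality. Equality for ellipsoids follows
from Lemma \ref{capprop}.

The inequality extends to open sets by exhaustion. Apply it to $O^\#$,
where $O=K+B_\eps$, and use Theorem \ref{steiner}. As $\eps\to0$ we get
$$\cp(K)^2\geq\omega\int\frac{\pi^2}2c(K_x)^2dx\geq\omega\int|K_x|\,dx
=\omega|K|.$$
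So if $\cp(K)^2=\omega|K|$, then equality holds in \eqref{classical} for
almost every section $K_x$. The same is true in every other quaternionic
direction. The last assertion now follows from the proposition in the
appendix. \qed

\section{The minimum principle and its consequences.}
In this section $\Omega$ denotes a non-empty bounded open subset of
$\HH^n$.

\subsection{Capacities of level sets.}

\begin{proposition}\label{levels}
Let $u,v\in C(\bar\Omega)$ be psh in $\Omega$, with $u\geq v$ on
$\partial\Omega$. Assume that $M(u)\leq M(v)+\mu$ for a non-negative Radon
measure $\mu$ on $\Omega$. Put
$$w=v-u,\qquad K_s=\{w\geq s\},\qquad m(s)=\mu(\{w>s\}).$$
Then for $0<s<\max w$ one has $m(s)>0$ and
$$\cp(K_s)^{-1/n}\geq\cp(\Omega)^{-1/n}+\int_0^sm(\sigma)^{-1/n}d\sigma.$$
\end{proposition}

{\bf Proof.} Let $0<s<s+\delta<\max w$. The sets $K_s$ and $K_{s+\delta}$
are compact in $\Omega$ and have interior points, so their capacities are
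positive. Take $G$ and $\psi$ as in the definition of $\cp(K_s)$, with
$\psi=-1$ on $K_s$. Put $U=\{w>s\}$ and $\beta=\min((w-s)_+,\delta)$,
extended by zero. For $\tau>0$ let
$$\psi_\tau=\psi-\tau\beta,\qquad\phi_\tau=P_G\psi_\tau.$$
We claim that
\begin{equation}\label{massbound}
M(\phi_\tau)(U)\leq\tau^nm(s).
\end{equation}
The psh function $\phi=(\phi_\tau+1)/\tau$ satisfies $\phi\leq-\beta\leq0$
on $\bar U$, and in $U$ the measure $M(\phi)$ is carried by
$\{\phi=-\beta\}$. Since $0<\beta\leq w-s$ in $U$, for $0<\lam<1$ this
carrier lies in
$$V=\{q\in U:u+s<v+\lam\phi\}.$$
On $\partial U$ we have $u+s=v\geq v+\lam\phi$. By (A) and Lemma
\ref{basic}(iii),
$$M(v)(V)+\lam^nM(\phi)(V)\leq M(u)(V)\leq M(v)(V)+m(s).$$
The number $M(v)(V)$ is finite, because $\bar U\subset\Omega$. Letting
$\lam\to1$ we get \eqref{massbound}.

By Lemmas \ref{variation}(iii) and \ref{relative}(i), for almost all
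$\tau$
$$\frac d{d\tau}\cE_G(\psi_\tau)=(n+1)\int\beta\,M(\phi_\tau)
\leq(n+1)\,\delta\,\tau^nm(s).$$
Let us integrate in $\tau$, note that $\psi_\tau=-(1+\tau\delta)$ on
$K_{s+\delta}$, and take the infimum over $G$ and $\psi$. We obtain
$$(1+\tau\delta)^{n+1}\cp(K_{s+\delta})\leq\cp(K_s)+\delta\tau^{n+1}m(s).$$
Letting $\tau\to\infty$ shows that $m(s)>0$. The choice
$\tau^n=\cp(K_s)/m(s)$ gives
$$\cp(K_{s+\delta})^{-1/n}\geq\cp(K_s)^{-1/n}+\delta\,m(s)^{-1/n}.$$
Sum these inequalities over a partition of an interval $[s_0,s]$ with
$s_0>0$. Since $m$ is monotone, the Riemann sums converge to the integral.
It remains to use $\cp(K_{s_0})\leq\cp(\Omega)$ and to let $s_0\to0$. \qed

\subsection{The sharp minimum principle.}
The substitution $\tau=\omega\zeta^{-2n}$ turns \eqref{Phi} into
\begin{equation}\label{Phiz}
\Phi_{f,T}(\omega z^{-2n})=\int_{z_0}^z
\Big(\frac{F(\omega\zeta^{-2n})}\omega\Big)^{1/n}d\zeta,\qquad
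z_0=(\omega/T)^{1/2n}.
\end{equation}
Note also that $\int_Xf\leq F(|X|)$ for every measurable
$X\subset\Omega$.

\begin{theorem}\label{main}
Let $T=\cp(\Omega)^2/\omega$. Let $u,v\in C(\bar\Omega)$ be psh in
$\Omega$ and satisfy $M(u)\leq M(v)+f\,dq$, where
$0\leq f\in L^1(\Omega)$. Then
\begin{equation}\label{minpr}
\min_{\bar\Omega}(u-v)\geq\min_{\partial\Omega}(u-v)-\Phi_{f,T}(0).
\end{equation}
Moreover, if $u\geq v$ on $\partial\Omega$, then
\begin{equation}\label{talenti}
((v-u)_+)^*(t)\leq\Phi_{f,T}(t)\qquad\text{for }0\leq t\leq T.
\end{equation}
On an ellipsoid these bounds are best possible for every prescribed $f^*$.
\end{theorem}

{\bf Proof.} Inequality \eqref{minpr} is the case $t=0$ of
\eqref{talenti}, after adding a constant to $u$. So assume that $u\geq v$
on $\partial\Omega$. Apply Proposition \ref{levels} with $\mu=f\,dq$. For
$0<s<\max w$ put
$$z(s)=z_0+\int_0^s\Big(\frac\omega{m(\sigma)}\Big)^{1/n}d\sigma,\qquad
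z_0=\Big(\frac\omega{\cp(\Omega)}\Big)^{1/n}=\Big(\frac\omega T\Big)^{1/2n}.$$
The proposition says that $\cp(K_s)\leq\omega z(s)^{-n}$. By Theorem
\ref{iso},
\begin{equation}\label{volume}
|K_s|\leq\omega z(s)^{-2n}.
\end{equation}
Hence $m(s)\leq F(\omega z(s)^{-2n})$. By \eqref{Phiz}, for almost all $s$
$$\frac d{ds}\Phi_{f,T}(\omega z(s)^{-2n})
=\Big(\frac{F(\omega z(s)^{-2n})}{m(s)}\Big)^{1/n}\geq1.$$
Integrating and using \eqref{volume} once more, we get
$s\leq\Phi_{f,T}(|K_s|)$. If $0<s<(w_+)^*(t)$, then $|K_s|>t$, and so
$s\leq\Phi_{f,T}(t)$. This proves \eqref{talenti}.

Let us prove the sharpness. By a volume preserving quaternionic affine map
we may assume that the ellipsoid is a ball $B_R$, so that $T=|B_R|$. Given
$f^*$ with $\Phi_{f,T}(0)<\infty$, put
\begin{equation}\label{extremal}
f(q)=f^*(\omega|q|^{4n}),\qquad u(q)=-\Phi_{f,T}(\omega|q|^{4n}),\qquad v=0.
\end{equation}
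The right hand side of \eqref{Phiz} is bounded, concave and non-decreasing
in $z$. By Example \ref{radial}, $u$ is a continuous psh function and
$M(u)(B_r)=F(|B_r|)$. Thus $M(u)=f\,dq$, and equality holds in
\eqref{minpr} and \eqref{talenti}. If $\Phi_{f,T}(0)=\infty$, the bounds
are approached by applying \eqref{extremal} to $\min(f^*,N)$ and letting
$N\to\infty$. \qed

By Theorem \ref{iso} we always have $T\geq|\Omega|$. It is natural to ask
whether \eqref{talenti} holds with $T=|\Omega|$, as it does for $n=1$. The
answer is negative.

\begin{example}\label{polydisc}
Let $n\geq2$ and $\Omega=\{|q_1|<1,\dots,|q_n|<1\}$. Then
$|\Omega|=\omega r^{4n}$, where $r^{4n}=(2n)!/2^n>1$. Consider
$$u=-\Big(1+\sum_iX_i\Big)^{-1},\qquad X_i=\frac{|q_i|^2}{1-|q_i|^2}.$$
This function is smooth in $\Omega$ and tends to $0$ at $\partial\Omega$.

Put $z_i=|q_i|^{-2}$; it is harmonic in $q_i\ne0$. A function
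$U(z_1,\dots,z_n)$ therefore has quaternionic Hessian $D(U_{ij})D^*$,
where $D$ is diagonal with entries $\partial z_i/\partial\bar q_i$. So it
is psh off the coordinate hyperplanes exactly when $U$ is convex. In the
variables $z$ its Monge-Amp\`ere measure becomes
$(\pi^2/2)^n\det(U_{ij})\,dz$.

Now $u$ is obtained from the psh function $-(1+|q|^2)^{-1}$ by the
translation $z_i\mapsto z_i-1$. The latter function has total mass
$\omega$ on $\HH^n$, by \eqref{radmass}. Hence $u$ is psh and
$M(u)(\Omega)=\omega$.

Suppose that \eqref{talenti} holds with $v=0$, $f\,dq=M(u)$ and
$T=|\Omega|$. Since $F\leq\omega$, formula \eqref{Phiz} gives, as $s\to0$,
$$|\{u<-s\}|\leq\omega(r^{-2}+s)^{-2n}=|\Omega|\,(1-2nr^2s+o(s)).$$
On the other hand, the $X_i$ are independent for the normalized Lebesgue
measure on $\Omega$, and the probability of $X_i\geq\lam$ is asymptotic to
$2/\lam$ as $\lam\to\infty$. If $\sum X_i\geq\lam$, then either one term
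is at least $(1-\eps)\lam$, or two terms are at least $\eps\lam/n$. So the
probability of $\sum X_i\geq\lam$ is at most $(2n+o(1))/\lam$. Therefore
$$|\{u<-s\}|\geq|\Omega|\,(1-2ns+o(s)).$$
This contradicts $r>1$.
\end{example}

\subsection{The Dirichlet problem.}
A bounded domain with smooth boundary is called strictly pseudoconvex if
near each boundary point it has a smooth strictly psh defining function.

\begin{theorem}\label{dirichlet}
Let $\Omega$ be a bounded strictly pseudoconvex domain and
$0\leq f\in L^1(\Omega)$.

(i) If \eqref{lorentz} holds, then for every $\phi\in C(\partial\Omega)$
there is a unique psh function $u\in C(\bar\Omega)$ with $M(u)=f\,dq$ and
$u|_{\partial\Omega}=\phi$.

(ii) If \eqref{lorentz} fails, then there is a function $\tilde f\geq0$ on
$\Omega$ with $\tilde f^*=f^*$ such that $\tilde f\,dq$ is not the
Monge-Amp\`ere measure of any continuous psh function in $\Omega$.
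\end{theorem}

{\bf Proof.} (i) For $g\in L^1(\Omega)$ put $N(g)=\Phi_{|g|,T}(0)$, with
$T$ as in Theorem \ref{main}. Condition \eqref{lorentz} means that
$N(f)<\infty$. The quantity
$\int_0^\tau|g|^*=\sup_{|X|\leq\tau}\int_X|g|$ is subadditive in $g$.
Hence so is $N$.

By dominated convergence $N(f-\min(f,k))\to0$ as $k\to\infty$. The
function $\min(f,k)$ is an $L^1$-limit of continuous functions on
$\bar\Omega$ with values in $[0,k]$. By dominated convergence again, it is
their limit with respect to $N$. Thus there are non-negative
$f_j\in C(\bar\Omega)$ such that $f_j\to f$ in $L^1$ and $N(f-f_j)\to0$.

Let $u_j$ be the solutions given by (D) for the data $f_j,\phi$. Since
$M(u_j)\leq M(u_k)+|f_j-f_k|\,dq$, inequality \eqref{minpr} gives
$$\max_{\bar\Omega}|u_j-u_k|\leq N(f_j-f_k)\to0.$$
By (A) the uniform limit is a solution. It is unique by (C).

(ii) We may assume that $0\in\Omega$. Put
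$\tilde f(q)=f^*(|\Omega\cap B_{|q|}|)$. Then $\tilde f^*=f^*$, and
$\tilde f=f^*(\omega|q|^{4n})$ on any ball $\bar B_R\subset\Omega$. Let
$u_k$ be the radial solution \eqref{extremal} on $B_R$ for the density
$\min(\tilde f,k)$. Since \eqref{lorentz} fails, $u_k(0)\to-\infty$. If
$M(u)=\tilde f\,dq$, then (C) gives
$u(0)\leq u_k(0)+\max_{\partial B_R}u$ for all $k$, which is impossible.
\qed

\begin{remark}
Let $X\subset\Omega$ be a Borel set with $|X|>0$. Solve $M(u)=1_X\,dq$
with zero boundary values in a ball containing $\Omega$. Then
\eqref{minpr} gives $|u|\leq2(|X|/\omega)^{1/2n}$. Use a multiple of $u$
as a competitor for the relative capacity of \cite{WZ},
$$C(X,\Omega)=\sup\{M(h)(X):h\text{ is psh in }\Omega,\ -1\leq h\leq0\}.$$
We obtain $\omega|X|\leq4^nC(X,\Omega)^2$. This is the endpoint case of
the volume-capacity estimate of \cite{S}.
\end{remark}

\subsection{The Sobolev inequality.}

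\begin{theorem}\label{sobolev}
Let $u\in C(\bar\Omega)$ be psh in $\Omega$ and vanish on
$\partial\Omega$. Then
$$\int_\Omega|u|^{2n+2}dq\leq\frac{2n+1}\omega
\Big(\int_\Omega(-u)M(u)\Big)^2.$$
The constant is best possible, already for balls.
\end{theorem}

{\bf Proof.} Assume that $u\not\equiv0$. Apply Proposition \ref{levels}
with $v=0$ and $\mu=M(u)$, and drop the term $\cp(\Omega)^{-1/n}$. By
Theorem \ref{iso}, for $0<s<\max|u|$ we have
$$|\{|u|\geq s\}|\leq\omega z(s)^{-2n},\qquad
z(s)=\int_0^s\Big(\frac\omega{m(\sigma)}\Big)^{1/n}d\sigma.$$
The function $z$ is convex and strictly increasing. Let $\varphi$ be its
inverse, extended by the constant $\max|u|$ if $z$ is bounded. The level
sets of $|u|$ have no greater volume than those of $\varphi(|q|^{-2})$.
Hence
$$\int_\Omega|u|^{2n+2}dq\leq2n\omega\int_0^\infty\varphi^{2n+2}z^{-2n-1}dz.$$
Also
$$\omega\int_0^\infty(\varphi')^{n+1}dz=\int_0^{\max|u|}m(s)\,ds
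=\int_\Omega(-u)M(u).$$
Now we use the inequality of Bliss \cite{B}. For every non-decreasing
absolutely continuous $\varphi$ with $\varphi(0)=0$ it gives
$$\int_0^\infty\varphi^{2n+2}z^{-2n-1}dz\leq\frac{2n+1}{2n}
\Big(\int_0^\infty(\varphi')^{n+1}dz\Big)^2,$$
with equality for $\varphi=z/(1+z)$. This proves the stated inequality.

For the sharpness take $u=(1+R^2)^{-1}-(1+|q|^2)^{-1}$ on $B_R$. By
Example \ref{radial}, $M(u)=(1+|q|^2)^{-2n-1}dq$. As $R\to\infty$, both
$\int|u|^{2n+2}dq$ and $\int(-u)M(u)$ tend to $\omega/(2n+1)$. \qed

\section*{Appendix.}
Here we prove the characterization of ellipsoids used in Theorem
\ref{iso}. For convex bodies in $\mathbb C^n$ the corresponding result is
due to Arocha, Bracho and Montejano \cite{ABM}, and we follow their use of
the minimal ellipsoid. All lines, subspaces and affine maps below are
quaternionic.

{\bf Proposition.} {\itshape Let $K\subset\HH^n$ be compact, with $|K|>0$.
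Assume that in every direction almost every line meets $K$ either in a
null set or in a set which differs from a ball by a null set. Then $K$ is
the union of an ellipsoid and a null set.}

{\bf Proof.} Fix $e\in\HH^n$ and $0<\lam<1$. Balls are convex, so the
assumption gives
$$1_K(q+\lam e)\geq1_K(q)+1_K(q+e)-1\quad\text{for almost all }q.$$
Averaging over small balls we see that the set of density points of $K$ is
convex. Its closure $C\subset K$ is a convex body, and
$|K\setminus C|=0$.

By continuity of parallel sections, every line through an interior point
of $C$ meets $C$ in a ball. Passing to the limit, we see that any two
points of $C$ lie in a $4$-dimensional ball contained in $C$ and in the
line through them. Invertible affine maps act on lines by similarities, so
they preserve this property. We may therefore assume that an ellipsoid of
least volume containing $C$ is the unit ball. Let $S$ be its boundary, and
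put $Z=C\cap S$. Two nested balls with two common boundary points
coincide. Hence:

$(*)$ if a line contains two points of $Z$, then its whole intersection
with $S$ lies in $Z$.

The set $Z$ is not contained in an affine hyperplane. Suppose on the
contrary that, after a rotation, $Z\subset\{q_1=b\}$. Take $\delta>0$
smaller than the mean value of $|q_1-b|^2$ over $S$. For small $\eps>0$
the ellipsoid
$$\{|q|^2-1+\eps(|q_1-b|^2-\delta)\leq0\}$$
contains $C$ and has smaller volume than the unit ball. This is a
contradiction.

Now move the origin to a point of $Z$, and rotate so that
$S=\{|q|^2=2\,\mathrm{Re}\,q_1\}$. The points of $S\setminus\{0\}$ are
$$p(z,\tau)=(1,z)\tau^{-1},\qquad z\in\HH^{n-1},\quad\tau\in\HH,\quad
2\,\mathrm{Re}\,\tau=1+|z|^2.$$
By $(*)$, whether $p(z,\tau)$ lies in $Z$ depends only on $z$. Let $Y$ be
the set of those $z$ for which it does. It is closed and non-empty.

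Take $z_0,z_1\in Y$ and a non-real quaternion $\lam$. Put
$$z=z_0(1-\lam)+z_1\lam,\qquad\tau=\tau_0(1-\lam)+\tau_1\lam,$$
where $2\,\mathrm{Re}\,\tau_i=1+|z_i|^2$. Since $\lam$ is not real, the
imaginary part of $\tau_1$ can be chosen so that
$2\,\mathrm{Re}\,\tau=1+|z|^2$. Then
$$p(z,\tau)=p(z_0,\tau_0)\,\tau_0(1-\lam)\tau^{-1}
+p(z_1,\tau_1)\,\tau_1\lam\tau^{-1},$$
and the two coefficients add up to $1$. By $(*)$ we get $z\in Y$.

Being closed, $Y$ contains the whole line through any two of its points.
So it is an affine subspace. If it were proper, $Z$ would lie in a
hyperplane. Thus $Y=\HH^{n-1}$ and $Z=S$, which means that $C$ is the
ball. \qed

\end{document}
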